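\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{note}{Note}
\DeclareMathOperator{\Div}{div}
\numberwithin{equation}{section}

\title{H\"older stability of quantitative photoacoustic tomography
based on a single illumination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the Gr\"uneisen coefficient, the diffusion coefficient and the
concentrations of $K$ chromophores from photoacoustic images taken at several wavelengths
with one fixed light source. We prove that $K+2$ images determine these $K+2$ functions,
provided that the extinction vectors span $\mathbb R^K$ and three of them are distinct and
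proportional, as happens at the isosbestic wavelengths of blood. The result holds for every
smooth medium and every nonnegative illumination, however small its support. It needs no
condition on Jacobians or critical points, and it applies to partial data. The ratio of
absorption to diffusion is H\"older stable, with an exponent that is independent of the depth
and tends to one with the smoothness. Uniqueness extends to discontinuous media. For almost
every choice of sufficiently many extinction vectors, proportionality is not needed, and the
relative concentrations are given by a pointwise formula.
\end{abstract}

\section{Introduction}

Photoacoustic tomography (PAT) images the absorption of light in tissue by recording the
ultrasound that a short laser pulse generates. One of its main goals is to measure the
concentrations $c=(c_1,\dots,c_K)$ of the absorbing molecules, called chromophores. For the
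two forms of hemoglobin, the fraction $c_1/(c_1+c_2)$ is the oxygen saturation of the blood.
In the usual experiment the light source stays in place and its wavelength $\lambda$ is tuned
\cite{CLAB}.

\medskip
The inversion has an acoustic step and an optical step. The acoustic step produces an image
$H$ of the initial pressure \cite{SU}. We are concerned with the optical step, in the spectral
model of Bal and Ren \cite{BR12}. The diffusion coefficient is $\alpha(\lambda)D(x)$ and the
absorption coefficient is $\sum_k\beta_k(\lambda)c_k(x)$, where $\alpha$ and the $\beta_k$ are
known and positive. After division by $\alpha$, a wavelength enters only through its
\emph{extinction vector} $e=\beta(\lambda)/\alpha(\lambda)\in(0,\infty)^K$. The light intensity
in the tissue $\Omega\subset\mathbb R^n$ solves
\begin{equation}\label{eq:model}
\left\{\begin{array}{ll}
-\Div(D\nabla u_e)+(e\cdot c)\,u_e=0&\text{in }\Omega,\\
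u_e=g&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
and the normalized image is $H_e=\Gamma\,(e\cdot c)\,u_e$, where $\Gamma(x)$ is the Gr\"uneisen
coefficient. The question is whether finitely many images $H_e$, all taken with the same
illumination $g$, determine $(\Gamma,D,c)$.

\medskip
The existing theory works by changing the illumination. At one wavelength and with $\Gamma$
known, two or more suitable illuminations determine diffusion and absorption stably
\cite{BU,BR11,ADFV,BCT}, even if they are confined to part of the boundary \cite{CY}. No number
of illuminations determines $\Gamma$ as well \cite{BR11}, unless there is extra structure such
as piecewise constant coefficients \cite{NS}. Since light decays quickly in tissue, the images
are reliable only near the source. Triki and Xue \cite{TX} studied such partial data with
$\Gamma=1$ and $n+1$ illuminations satisfying a Jacobian condition. They proved a H\"older
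estimate whose exponent decreases as the subregion grows. A local reconstruction for radiative
transport is given in \cite{BKT}.

With several wavelengths, Bal and Ren \cite{BR12} recovered all of $(\Gamma,D,c)$, but they
need two well-chosen illuminations at each wavelength. The recent work \cite{SYY} treats a
linearized multi-spectral problem, again with several illuminations. For a fixed source, Cox,
Arridge and Beard \cite{CAB} gave numerical evidence that tuning the wavelength separates
absorption from scattering. We know of no proof of this for general coefficients, even when
$\Gamma$ is known.

\medskip
In this paper we prove that one illumination is enough. In Section~\ref{sec:local} we take
three wavelengths with proportional extinction vectors and form from their images a function
$\psi$ that is superharmonic for the unknown medium. This gives a transport equation whose
field has divergence of one sign, and the sublevel sets of $\psi$ are subregions on which it can
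be solved. In Section~\ref{sec:transport} we prove H\"older stability for this equation, with an
exponent independent of the subregion. Section~\ref{sec:coeff} contains the main result,
Theorem~\ref{thm:main}: $K+2$ images determine $(\Gamma,D,c)$ with H\"older stability. We also
show that none of the images can be dropped. Section~\ref{sec:ext} treats discontinuous media
and spectra without proportional vectors.

The sign behind the argument is the one that makes a principal eigenvalue concave in the
potential; compare \cite{HK}. Weighted $L^1$ estimates for transport equations of this kind go
back to Alessandrini \cite{Ales} and were used for PAT in \cite{ADFV}. The idea that a positive
source term controls critical points appears in \cite{Rich,BCDPW}.

\section{Local stability estimates}\label{sec:local}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be bounded, connected and smooth, and let
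$d(x)=\operatorname{dist}(x,\partial\Omega)$. The illumination is any
$g\in C^\infty(\partial\Omega)$ with $g\ge0$ and $g\not\equiv0$. We write $\Sigma=\{g>0\}$ for
the illuminated zone. For an integer $m\ge2$ and $M>1$, let
$$
\mathcal C=\Big\{(\Gamma,D,c)\ \Big|\ c_k\ge0,\quad
\Gamma,\ D,\ \textstyle\sum_kc_k\ge M^{-1},\quad
\|(\Gamma,D,c)\|_{C^m(\overline\Omega)}\le M\Big\}.
$$
We fix a medium in $\mathcal C$ and compare it with a second one, whose quantities carry a
prime. Constants $C$ may depend on $\Omega$, $g$, $\mathcal C$, the wavelengths, the fixed
medium, and the sets and exponents in each statement. They never depend on the second medium.

For finitely many vectors $e$ and all media in $\mathcal C$, the solutions of \eqref{eq:model}
satisfy
\begin{equation}\label{eq:apriori}
\|u\|_{C^m(\overline\Omega)}\le C,\qquad u\ge C^{-1}d.
\end{equation}
The first bound is Schauder's estimate. It makes $u$ uniformly positive near a point of
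$\Sigma$, and then Harnack's inequality and Hopf's barrier give the second \cite{GT}. Two such
solutions have the same boundary values, so they differ by at most $Cd$. By
\eqref{eq:apriori}, their quotient lies between $C^{-1}$ and $C$.

\medskip
We say that three wavelengths form a \emph{triple} if their extinction vectors are
$$e_-=s_-e_0,\qquad e_0,\qquad e_+=s_+e_0,\qquad\text{with }0<s_-<1<s_+.$$
For $K=1$, any three distinct values of $e$ form a triple. For blood, one can take three
isosbestic wavelengths of different strength. These are wavelengths at which
$\beta_1=\beta_2$, and hemoglobin has several of them.

We write $u_j$, $H_j$ and $\mu_j=e_j\cdot c$ for the quantities belonging to $e_j$, and set
$$
\sigma=Du_0^2,\qquad b=\frac{\mu_0}{D},\qquad
\ell_\pm=\ln\frac{u_\pm}{u_0}=\ln\frac{H_\pm}{s_\pm H_0}.
$$
The functions $\ell_\pm$ are known from the images. By \eqref{eq:model},
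$\Div(\sigma\nabla e^{\ell_\pm})=(s_\pm-1)\sigma b\,e^{\ell_\pm}$, that is,
\begin{equation}\label{eq:ell}
\Delta\ell_\pm+\nabla\ln\sigma\cdot\nabla\ell_\pm+|\nabla\ell_\pm|^2=(s_\pm-1)\,b .
\end{equation}
Let $p_\pm>0$ be defined by $p_-+p_+=1$ and $p_-s_-+p_+s_+=1$, and put
$$\psi=p_-\ell_-+p_+\ell_+,\qquad G=p_-|\nabla\ell_-|^2+p_+|\nabla\ell_+|^2.$$
Averaging \eqref{eq:ell} with these weights removes $b$ and leaves
\begin{equation}\label{eq:key}
-\Div(\sigma\nabla\psi)=\sigma G\ \ge0 .
\end{equation}
This is a linear transport equation for $\sigma$ with known coefficients. Our subregions are
$$\Omega(r)=\{x\in\Omega\mid\psi(x)<r\},\qquad r>0.$$

From \eqref{eq:apriori} and the comparability of the solutions, we have
\begin{equation}\label{eq:bounds}
|\nabla\ell_\pm|+|\nabla\ln\sigma|\le \frac C{u_0},\qquad
|\sigma\nabla\psi|\le Cu_0,\qquad \sigma|\nabla\psi|^2+\sigma G\le C,
\end{equation}
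and the same bounds hold for the second medium. We shall use the divergence theorem in the
following form. If a vector field $V$ is locally Lipschitz in $\Omega$, tends to zero at
$\partial\Omega$ and has bounded divergence, then $\int_\Omega\Div V=0$. To see this, integrate
over $\{d>\delta\}$ and let $\delta\to0$.

The first theorem locates the subregions.

\begin{theorem}\label{thm:region}
We have $C^{-1}d/u_0\le\psi\le Cd/u_0$ in $\Omega$. Moreover:
\begin{itemize}
\item[(i)] $\Omega(r)\cup\Sigma$ is relatively open in $\overline\Omega$, and
$\Omega(r)=\Omega$ for large $r$;
\item[(ii)] every neighborhood of $\overline\Sigma$ contains $\Omega(r)$ for small $r$;
\item[(iii)] the closure of every component of $\Omega(r)$ meets $\Sigma$.
\end{itemize}
\end{theorem}

\begin{proof}
The geometric mean $v=u_-^{p_-}u_+^{p_+}=u_0e^\psi$ is continuous on $\overline\Omega$ and
equals $g$ on $\partial\Omega$. From $\Div(D\nabla\ln u_j)=\mu_j-D|\nabla\ln u_j|^2$ we obtain
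$$-\Div(D\nabla v)+\mu_0v=p_-p_+D\,\Big|\nabla\ln\frac{u_+}{u_-}\Big|^2v\ \ge0 .$$
The right side does not vanish identically, because $u_+$ and $u_-$ solve equations with
different absorption and cannot be proportional. Thus $v-u_0$ is a nonzero supersolution with
zero boundary values. The strong maximum principle and Hopf's barrier give
$v-u_0\ge C^{-1}d$. Also $v\le\max(u_-,u_+)\le u_0+Cd$. Since $e^\psi-1=(v-u_0)/u_0$ and
$d/u_0$ is bounded, the two-sided estimate follows.

In particular $\psi$ is bounded and tends to zero at each point of $\Sigma$, which proves (i).
Outside a given neighborhood of $\overline\Sigma$ we have $u_0\le Cd$, which proves (ii).

Suppose that $U$ is a component of $\Omega(r)$ with $\overline U\cap\Sigma=\emptyset$. The field
$V=\mathbf 1_U(r-\psi)\sigma\nabla\psi$ is locally Lipschitz in $\Omega$. It tends to zero at
$\partial\Omega$, by \eqref{eq:bounds} and because $u_0=0$ on $\overline U\cap\partial\Omega$.
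Hence \eqref{eq:key} gives
$$\int_U\sigma\big(|\nabla\psi|^2+(r-\psi)G\big)\,dx=0 .$$
So $\ell_+$ is constant in $U$. This contradicts \eqref{eq:ell}, since $b>0$.
\end{proof}

\begin{note}
Up to constants, $\Omega(r)$ is the set where $H_0>d/r$. It is therefore a region of strong
signal, and it can be computed from the images.
\end{note}

\subsection{H\"older stability of the transport equation}\label{sec:transport}

Fix $r>0$ and a triple. In this subsection we assume that $D=D'$ on $\Sigma$, and we set
$$\theta=\ln\frac{\sigma'}{\sigma},\qquad
\varepsilon=\max_{j\in\{-,0,+\}}\|H_j-H_j'\|_{C^2(\Omega(r))}.$$
The function $\theta$ is bounded, is continuous on $\Omega\cup\Sigma$, and vanishes on $\Sigma$.

\begin{lemma}\label{lem:weighted}
If $\varepsilon\le1/2$, then
$$\int_{\Omega(r)}(r-\psi)\,\sigma G\,|\theta|\,dx\le C\varepsilon|\ln\varepsilon|,$$
where the right side is understood to be zero for $\varepsilon=0$.
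\end{lemma}

\begin{proof}
Equation \eqref{eq:key} reads $\Delta\psi+\nabla\ln\sigma\cdot\nabla\psi+G=0$. Subtracting the
same equation for the second medium gives
\begin{equation}\label{eq:difference}
\nabla\theta\cdot\nabla\psi
=\Delta(\psi-\psi')+\nabla\ln\sigma'\cdot\nabla(\psi-\psi')+G-G'.
\end{equation}
The images $H_j$ and $H_j'$ are bounded in $C^2$ and comparable to $u_0$. Therefore, in
$\Omega(r)$,
$$\Big|\nabla\ln\frac{H_j'}{H_j}\Big|\le\frac{C\varepsilon}{u_0^2},\qquad
\Big|\Delta\ln\frac{H_j'}{H_j}\Big|\le\frac{C\varepsilon}{u_0^3}.$$
Together with \eqref{eq:bounds}, this bounds the right side of \eqref{eq:difference} by
$C\varepsilon u_0^{-3}$. By \eqref{eq:bounds} alone, the left side is bounded by $Cu_0^{-2}$.
Multiplying by $\sigma$ and using \eqref{eq:apriori}, we obtain
\begin{equation}\label{eq:error}
|\sigma\nabla\theta\cdot\nabla\psi|\le C\min(1,\varepsilon/d)\quad\text{in }\Omega(r).
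\end{equation}

Consider the locally Lipschitz field $V=|\theta|\,(r-\psi)_+\,\sigma\nabla\psi$. We have
$|V|\le Cu_0|\theta|$. This tends to zero at $\partial\Omega$, because $\theta=0$ on $\Sigma$
and $u_0=0$ on the rest of the boundary. By \eqref{eq:key}, almost everywhere,
$$\Div V=\mathbf 1_{\Omega(r)}\Big[(r-\psi)\operatorname{sgn}(\theta)\,
\sigma\nabla\theta\cdot\nabla\psi-|\theta|\sigma|\nabla\psi|^2-(r-\psi)\sigma G|\theta|\Big].$$
This function is bounded, so its integral is zero. The last two terms have the same sign, and
\eqref{eq:error} yields
$$\int_{\Omega(r)}(r-\psi)\sigma G|\theta|\,dx
\le C\int_\Omega\min(1,\varepsilon/d)\,dx\le C\varepsilon|\ln\varepsilon|.$$
\end{proof}

The weight $G$ may vanish, for instance at the center of a radial medium under uniform
illumination. Equation \eqref{eq:ell} prevents it from vanishing to more than second order. We
put
$$\kappa_m=\frac{m(m-1)}{(m+2)(m+n)},$$
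which tends to $1$ as $m\to\infty$.

\begin{theorem}\label{thm:transport}
Let two media in $\mathcal C$ satisfy $D=D'$ on $\Sigma$. For every $r>0$, every compact set
$F\subset\Omega(r)\cup\Sigma$ and every $0<\kappa<\kappa_m$,
$$\sup_F\big(|\theta|+|\nabla\theta|+|b-b'|\big)\le C\varepsilon^\kappa .$$
\end{theorem}

\begin{proof}
By the a priori bounds we may assume that $\varepsilon$ is small, and by compactness it
suffices to work near a point $x_0\in F$. Let $\omega=B(x_0,\rho)\cap\Omega$ and
$\widetilde\omega=B(x_0,2\rho)\cap\Omega$. For small $\rho$, the function $(r-\psi)\sigma$ has
a positive lower bound on $\widetilde\omega$, and $\|\theta\|_{C^m(\widetilde\omega)}\le C$.
Lemma~\ref{lem:weighted} gives
\begin{equation}\label{eq:good}
\int_{\widetilde\omega\cap\{|\nabla\ell_+|\ge\eta\}}|\theta|\,dx
\le C\eta^{-2}\varepsilon|\ln\varepsilon|\qquad\text{for all }\eta>0.
\end{equation}
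We claim that, for a fixed small $\rho$ and all small $\eta$,
\begin{equation}\label{eq:L1}
\|\theta\|_{L^1(\omega)}\le C\big(\eta^{-2}\varepsilon|\ln\varepsilon|+\eta^m\big).
\end{equation}

If $\nabla\ell_+(x_0)\ne0$, this follows at once from \eqref{eq:good}. Otherwise
\eqref{eq:ell} gives $\Delta\ell_+(x_0)>0$, so the Hessian of $\ell_+$ at $x_0$ is not zero.
Choose unit vectors $\xi,\zeta$ with $\partial_\xi\partial_\zeta\ell_+(x_0)>0$. If
$x_0\in\Sigma$, we take $\xi$ pointing strictly into $\Omega$, which is possible because such
vectors span $\mathbb R^n$. For small $\rho$ we then have
$\partial_\xi\partial_\zeta\ell_+\ge\gamma>0$ in $\widetilde\omega$, and
$x+t\xi\in\widetilde\omega$ whenever $x\in\omega$ and $0\le t\le\rho$.

Let $h=2\eta/\gamma$, with $\eta$ so small that $mh\le\rho$. If $x\in\omega$ and
$|\nabla\ell_+(x)|<\eta$, then $\partial_\zeta\ell_+(x+ih\xi)\ge\eta$ for $i=1,\dots,m$.
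Estimating the $m$-th finite difference of $\theta$ gives
$$|\theta(x)|\le\sum_{i=1}^m\binom mi|\theta(x+ih\xi)|+Ch^m .$$
We integrate over these $x$ and apply \eqref{eq:good} to each translate. The rest of $\omega$
is covered by \eqref{eq:good} directly. This proves \eqref{eq:L1}.

Take $\eta^{m+2}=\varepsilon|\ln\varepsilon|$, or let $\eta\to0$ if $\varepsilon=0$. The
Gagliardo--Nirenberg inequality gives
$$\|\theta\|_{C^1(\omega)}
\le C\|\theta\|_{L^1(\omega)}^{\frac{m-1}{m+n}}\|\theta\|_{C^m(\omega)}^{\frac{n+1}{m+n}}
\le C\big(\varepsilon|\ln\varepsilon|\big)^{\kappa_m}\le C\varepsilon^\kappa .$$
Finally, \eqref{eq:ell} for the two media shows that
$|b-b'|\le C(\varepsilon+|\nabla\theta|)$ in $\omega$.
\end{proof}

\subsection{H\"older stability for $\Gamma$, $D$ and $c$}\label{sec:coeff}

We add $K-1$ wavelengths such that $e_0,e_1,\dots,e_{K-1}$ is a basis of $\mathbb R^K$. Once
$\sigma$ and $b$ are known, so is the operator
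\begin{equation}\label{eq:P}
Pw=\Delta w+\nabla\ln\sigma\cdot\nabla w+bw=\frac1{Du_0}\Div\big(D\nabla(u_0w)\big).
\end{equation}
Set $y_0=1/u_0$ and $h_0=0$. For $1\le j\le K-1$, set $y_j=u_j/u_0$ and $h_j=H_j/H_0$. The
second form of $P$ shows that
\begin{equation}\label{eq:y}
Py_j=b\,h_j,\qquad j=0,\dots,K-1.
\end{equation}
The coefficients are then given by
\begin{equation}\label{eq:formulas}
D=\sigma y_0^2,\qquad \mu_0=bD,\qquad \Gamma=\frac{H_0y_0}{\mu_0},\qquad
\mu_j=\frac{\mu_0h_j}{y_j}\quad(j\ge1),
\end{equation}
and $\mu_0,\dots,\mu_{K-1}$ determine $c$ linearly.

With partial data we solve \eqref{eq:y} as a Cauchy problem, as was done for $\sqrt D$ in
\cite{TX}. We recall the interior estimate for that problem \cite[Theorem 1.7]{ARRV}.

\begin{proposition}[Cauchy problem]\label{prop:cauchy}
Let $\omega$ be a bounded connected Lipschitz domain, $\Sigma_0$ a smooth open portion of
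$\partial\omega$, $B\Subset\omega$ a ball, and $D$ a positive Lipschitz function on
$\overline\omega$. There exist $C$ and $\delta\in(0,1)$ such that every
$v\in C^2(\overline\omega)$ with $v=0$ on $\Sigma_0$ satisfies
$$\|v\|_{L^2(B)}\le C\eta^\delta\big(\eta+\|v\|_{L^2(\omega)}\big)^{1-\delta},\qquad
\eta=\|\Div(D\nabla v)\|_{L^2(\omega)}+\|\partial_\nu v\|_{L^2(\Sigma_0)}.$$
\end{proposition}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $g\ge0$ be any nonzero smooth illumination. Let $e_-,e_0,e_+$ be a triple and
$e_0,\dots,e_{K-1}$ a basis. For two media in $\mathcal C$ and $r>0$, let $\varepsilon$ be the
largest of the $K+2$ norms $\|H_j-H_j'\|_{C^2(\Omega(r))}$.
\begin{itemize}
\item[(a)] Suppose that the two media and their normal derivatives agree on $\Sigma$. For every
compact $F\subset\Omega(r)$ there exist $C$ and $\kappa>0$ such that
\begin{equation}\label{eq:main}
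\sup_F\big(|\Gamma-\Gamma'|+|D-D'|+|c-c'|\big)\le C\varepsilon^\kappa .
\end{equation}
In particular, the $K+2$ images on $\Omega(r)$ determine $(\Gamma,D,c)$ on $\Omega(r)$.
\item[(b)] Suppose that $\Sigma=\partial\Omega$, that $\Omega(r)=\Omega$, and only that $D=D'$
on $\partial\Omega$. Then \eqref{eq:main} holds with $F=\overline\Omega$ and every
$0<\kappa<\kappa_m$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\varepsilon\le1$. Fix $0<\kappa_0<\kappa_m$ and put $v_j=u_0(y_j'-y_j)$ for
$0\le j\le K-1$. By \eqref{eq:P} and \eqref{eq:y},
$$\Div(D\nabla v_j)=Du_0\big(b'h_j'-bh_j-\nabla\theta\cdot\nabla y_j'-(b'-b)y_j'\big).$$
Theorem~\ref{thm:transport} therefore gives
\begin{equation}\label{eq:source}
|\Div(D\nabla v_j)|\le C\varepsilon^{\kappa_0}
\quad\text{on compact subsets of }\Omega(r)\cup\Sigma .
\end{equation}
All the intensities equal $g$ on the boundary, so $v_j=0$ on $\Sigma$.

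In case (b), the bound \eqref{eq:source} holds on $\overline\Omega$. The maximum principle gives
$|v_j|\le C\varepsilon^{\kappa_0}$ there.

In case (a), we have $u_j=H_j/(\Gamma\mu_j)$, and the denominators of the two media agree to
first order on $\Sigma$. Hence $|\nabla(u_j-u_j')|\le C\varepsilon$ on $\Sigma$, and
$|\nabla v_j|\le C\varepsilon$ on compact subsets of $\Sigma$. Let $x\in F$. By parts (i) and
(iii) of Theorem~\ref{thm:region}, the component of $\Omega(r)$ containing $x$ also contains
$B(x^\star,\rho)\cap\Omega$ for some $x^\star\in\Sigma$ and $\rho>0$. We can thus choose a
connected Lipschitz domain $\omega\ni x$, with $\overline\omega\subset\Omega(r)\cup\Sigma$,
that coincides with $\Omega$ near $x^\star$. The functions $v_j$ are bounded in
$C^1(\overline\omega)$. Proposition~\ref{prop:cauchy} gives
$\|v_j\|_{L^2(B)}\le C\varepsilon^{\kappa_0\delta}$ on a ball $B$ around $x$. Interpolating with
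the $C^1$ bound and covering $F$ by finitely many balls, we get
$\sup_F|v_j|\le C\varepsilon^\kappa$ for some $0<\kappa\le\kappa_0$.

In both cases $\sigma$, $b$, $y_j$ and $H_j$ are now controlled on $F$, where they lie between
positive constants. The formulas \eqref{eq:formulas} give \eqref{eq:main}.
\end{proof}

The exponent in (a) depends on $F$ only through the Cauchy problem. For the relative
concentrations, this step can be avoided by using more wavelengths.

\begin{corollary}\label{cor:saturation}
Take $K$ triples whose directions form a basis of $\mathbb R^K$, and one subregion for each
triple. Let $\varepsilon$ be the largest $C^2$ error of the images on their subregions. If
$D=D'$ on $\Sigma$, then for every compact subset $F$ of the intersection of the subregions and
every $0<\kappa<\kappa_m$,
$$\sup_F\left|\frac{c}{\sum_kc_k}-\frac{c'}{\sum_kc_k'}\right|\le C\varepsilon^\kappa .$$
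\end{corollary}

\begin{proof}
Theorem~\ref{thm:transport} controls $e\cdot(c/D-c'/D')$ for $K$ independent vectors $e$. The
relative concentrations are Lipschitz functions of $c/D$ on the class $\mathcal C$.
\end{proof}

The next proposition shows that every image in Theorem~\ref{thm:main}(b) is needed.

\begin{proposition}\label{prop:sharp}
Let $g>0$, and let the medium be $C^\infty$ with all $c_k>0$ on $\overline\Omega$. If any one of
the $K+2$ wavelengths is omitted, there is a different smooth positive medium with the same
boundary values and the same $K+1$ remaining images in $\Omega$.
\end{proposition}

\begin{proof}
Let $0\ne\chi\in C_c^\infty(\Omega)$ be small in $C^3$. If the omitted vector is $e_j$ with
$j\ge1$, replace $c$ by $c+\chi\xi$, where $\xi$ is a unit vector orthogonal to the remaining
vectors.

Otherwise, rename the two remaining members of the triple $e_0$ and $e_*=se_0$, where $s\ne1$.
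Put $\ell=\ln(u_*/u_0)$ and
$$\sigma'=\sigma\exp(\chi),\qquad b'=b+\frac{\nabla\chi\cdot\nabla\ell}{s-1}.$$
Define $P'$ by the first expression in \eqref{eq:P}. By \eqref{eq:ell}, we have
$P'\exp(\ell)=sb'\exp(\ell)$. The Dirichlet problem for $P$ is uniquely solvable by the second
expression in \eqref{eq:P}, and so is the one for the nearby operator $P'$. Solve
$P'y_j'=b'h_j$ with $y_j'=y_j$ on $\partial\Omega$. Then $y_j'$ is close to $y_j$, and
\eqref{eq:formulas} defines a smooth positive medium with unchanged boundary values.

Set $u_0'=1/y_0'$. The equation $P'y_0'=0$ says that $\Div(D'\nabla u_0')=\mu_0'u_0'$. Hence the
second expression in \eqref{eq:P} also holds for $P'$. It follows that
$u_*'=\exp(\ell)u_0'$ and $u_j'=y_j'u_0'$, $j\ge1$, solve \eqref{eq:model} for the new medium.
By \eqref{eq:formulas} the images are unchanged. The two media differ because
$\sigma'\ne\sigma$.
\end{proof}

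\begin{note}
The estimates tolerate an imperfect triple. The map $e\mapsto H_e\in C^2(\overline\Omega)$ is
locally Lipschitz, uniformly on $\mathcal C$. If the measured vectors lie within a small
distance $\eta$ of a triple, the estimates therefore hold on the subregions of that triple, with
$\varepsilon+\eta$ in place of $\varepsilon$.
\end{note}

\section{Extensions}\label{sec:ext}

\subsection{Discontinuous media}

Tissue parameters jump across vessel walls, and the experiments of \cite{TX} suggest that this
does not obstruct the reconstruction. In our setting uniqueness persists, and the interfaces
need not be known.

We use a result of Anzellotti \cite[Sections 1 and 2]{Anz}. Suppose that $V$ and $\Div V$ are
bounded and that $\varrho\in BV\cap L^\infty$. Then the distribution
$(V,D\varrho)=\Div(\varrho V)-\varrho\Div V$ is a measure, absolutely continuous with respect to
the total variation of $\varrho$. Its density is unchanged when $\varrho$ is replaced by
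$\Phi(\varrho)$, with $\Phi$ increasing and $C^1$. In particular, $(V,D\varrho)=0$ implies
$(V,D\Phi(\varrho))=0$.

\begin{theorem}\label{thm:rough}
Let two bounded measurable media satisfy the lower bounds in $\mathcal C$, coincide near
$\partial\Omega$, and have $D,D'\in BV(\Omega)$. Assume that $D$ is locally Lipschitz outside a
closed null set and that $u_-,u_0,u_+$ are locally Lipschitz. If the $K+2$ images of
Theorem~\ref{thm:main} agree almost everywhere in $\Omega$, so do the media.
\end{theorem}

The assumptions on $D$ and on the intensities hold if $D$ is Lipschitz on each of finitely many
subdomains with $C^{1,\alpha}$ boundaries \cite{LV}.

\begin{proof}
The intensities belong to $H^1$ and are continuous and positive in $\Omega$. The equations of
Section~\ref{sec:local} hold weakly in divergence form, and $\ell_\pm$, $\psi$ and $G$ are the
same for both media. Near $\partial\Omega$ the intensities of the two media agree. Hence
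$\varrho=\sigma'/\sigma$ equals $1$ there, belongs to $BV$, and lies between positive constants.

We work in a subdomain compactly contained in $\Omega$ that contains the support of
$\varrho-1$. There $V=\sigma\nabla\psi$ is bounded. By \eqref{eq:key}, we have
$\Div V=-\sigma G$ and $\Div(\varrho V)=-\varrho\sigma G$, so $(V,D\varrho)=0$. Anzellotti's
result gives $(V,D\varrho^2)=0$, and by linearity $(V,D(\varrho-1)^2)=0$. Testing with a
function equal to $1$ near the support of $\varrho-1$, we obtain
$$\int_\Omega(\varrho-1)^2\sigma G\,dx=0 .$$
Where $D$ is locally Lipschitz, $\ell_+$ is in $H^2_{\rm loc}$, so $\Delta\ell_+=0$ almost
everywhere on $\{\nabla\ell_+=0\}$. By \eqref{eq:ell} this set is null. Thus $G>0$ almost
everywhere, and $\sigma=\sigma'$. The weak form of \eqref{eq:ell} then gives $b=b'$.

By \eqref{eq:y}, the compactly supported function $w=y_j'-y_j$ solves
$\Div(\sigma\nabla w)+\sigma bw=0$. Testing this equation with $w$, and the equation of $u_0$
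with $u_0w^2$, gives
$$0=\int_\Omega\sigma\big(|\nabla w|^2-bw^2\big)\,dx=\int_\Omega D|\nabla(u_0w)|^2\,dx .$$
So $w=0$, and \eqref{eq:formulas} completes the proof.
\end{proof}

\subsection{General spectra}

With three or more chromophores, a triple will usually not be available. We show that finitely
many generic wavelengths can replace it. The use of analyticity in a spectral parameter to
obtain a rank condition follows Alberti's work on multi-frequency problems \cite{Alb}.

Let $\mathcal Q$ be the space of tuples $q=(A,B,E,T)$, where $A$, $E$ and the $n$ components of
$B$ are quadratic forms on $\mathbb R^K$, and $T$ is a cubic form. Its dimension is
$$N_0=(n+2)\frac{K(K+1)}2+\frac{K(K+1)(K+2)}6 .$$
Each image defines, at each $x\in\Omega$, a linear functional on $\mathcal Q$:
$$\Xi_x(e)\,q=A(e)\Delta H_e(x)+B(e)\cdot\nabla H_e(x)+\big(E(e)-T(e)\big)H_e(x).$$

\begin{theorem}\label{thm:generic}
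Fix a medium in $\mathcal C$, an illumination $g$ and $N\ge N_0$. For almost every
$(e_1,\dots,e_N)\in(0,\infty)^{KN}$ there exist an open dense set $O\subset\Omega$ and a locally
bounded function $C(x)$ on $O$ such that every second medium in $\mathcal C$ satisfies
\begin{equation}\label{eq:pointwise}
\Big|\frac cD-\frac{c'}{D'}\Big|(x)\le C(x)\sum_{j=1}^N\sum_{|\alpha|\le2}
\big|\partial^\alpha(H_j-H_j')(x)\big|,\qquad x\in O.
\end{equation}
If the $N$ images agree in $\Omega$, and the media and their normal derivatives agree on
$\Sigma$, then the media coincide.
\end{theorem}

\begin{proof}
Let $a=\Gamma'\,e\cdot c'$, which is linear in $e$. Insert $u_e'=H_e'/a$ into \eqref{eq:model}
and multiply by $a^3/D'$. The equation becomes $\Xi_x'(e)\,q'(x)=0$, where $q'(x)\in\mathcal Q$
is given by
\begin{equation}\label{eq:lift}
\begin{aligned}
A&=a^2,& B&=a^2\nabla\ln D'-2a\nabla a,\\
T&=a^2\,\frac{e\cdot c'}{D'},\qquad& E&=2|\nabla a|^2-a\Delta a-a\nabla\ln D'\cdot\nabla a .
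\end{aligned}
\end{equation}
The vector $q'(x)$ is bounded uniformly on $\mathcal C$.

Let $W_x\subset\mathcal Q^*$ be the span of all the $\Xi_x(e)$, $e\in(0,\infty)^K$. We first
identify some of its elements. Fix $e$ and let $\tau\to\infty$. Harnack's inequality and the
interior gradient estimate on the ball of radius $\tau^{-1/2}$ around $x$ give
$|\nabla\ln u_{\tau e}(x)|\le C\tau^{1/2}$. Hence, by \eqref{eq:model},
$$\frac{\nabla H_{\tau e}}{H_{\tau e}}=O(\tau^{1/2}),\qquad
\frac{\Delta H_{\tau e}}{H_{\tau e}}=\tau\,\frac{e\cdot c}{D}+O(\tau^{1/2})\qquad\text{at }x.$$
Therefore $\Xi_x(\tau e)/\big(\tau^3H_{\tau e}(x)\big)$ converges to the functional
$$\Lambda_x(e)\,q=A(e)\,\frac{e\cdot c(x)}{D(x)}-T(e),$$
and so $\Lambda_x(e)\in W_x$.

Next we show that $N$ generic wavelengths span $W_x$. The map $e\mapsto\Xi_x(e)$ is real
analytic, since $u_e$ is obtained by inverting an affine family of operators between H\"older
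spaces. Let $k(x)=\dim W_x\le N$. For fixed $x$, some minor of order $k(x)$ of the matrix with
rows $\Xi_x(e_1),\dots,\Xi_x(e_N)$ is a nonzero analytic function of $(e_1,\dots,e_N)$. These
rows therefore span $W_x$ for almost every choice. Both $k$ and the rank of the matrix are lower
semicontinuous, so the spanning condition defines a Borel set. By Fubini's theorem, for almost
every choice the rows span $W_x$ at almost every $x$. We fix such a choice.

Being bounded, integer valued and lower semicontinuous, $k$ is locally constant on an open dense
set. Let $O$ consist of the points of that set at which the rows span $W_x$. Then $O$ is dense.
Rows that form a basis of $W_x$ at a point of $O$ remain a basis nearby, so $O$ is also open.
Since $\Lambda_x(e)$ is continuous in $x$, its coordinates in this basis are locally bounded.
Thus, for fixed $e$,
$$|\Lambda_x(e)\,q|\le C(x)\sum_j|\Xi_x(e_j)\,q|,\qquad q\in\mathcal Q,\quad x\in O,$$
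with $C(x)$ locally bounded.

Take $q=q'(x)$. The left side equals $a^2|e\cdot(c/D-c'/D')|$. On the right side,
$\Xi_x(e_j)\,q'=(\Xi_x-\Xi_x')(e_j)\,q'$. Letting $e$ run through a fixed basis of positive
vectors proves \eqref{eq:pointwise}.

Suppose finally that the $N$ images agree in $\Omega$. Then $W_x$ annihilates $q'(x)$ for
$x\in O$. By continuity, $\Xi_x(e)\,q'(x)=0$ for all $x\in\Omega$ and all $e$. This says that
$H_e/(\Gamma'e\cdot c')$ solves the equation of the second medium. Its boundary value is $g$,
because the media agree on $\Sigma$. Hence $H_e=H_e'$ for every $e$. We apply
Theorem~\ref{thm:main}(a) to any triple and basis, with $r$ large.
\end{proof}

\begin{note}
The proof gives an explicit reconstruction. At $x\in O$, solve the linear system
$\Xi_x(e_j)\,q=0$, $j=1,\dots,N$. By \eqref{eq:lift} it has a solution with $A\ne0$, and every
such solution satisfies
$$\frac{T(e)}{A(e)}=\frac{e\cdot c(x)}{D(x)}.$$
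So the relative concentrations at $x$ are obtained from the images and their first two
derivatives at $x$. The formula uses neither the illumination profile nor any boundary values.
For blood in three dimensions, $N_0=19$.

The true medium shows that $k(x)\le N_0-1$. Hence, for any given wavelengths, the formula is
valid wherever the measured matrix has rank $N_0-1$.
\end{note}

\section{Conclusion}

We have shown that, in the spectral model \eqref{eq:model}, one illumination determines the
Gr\"uneisen coefficient, the diffusion coefficient and all the chromophore concentrations. When
a triple of wavelengths is available, $K+2$ images suffice for every smooth medium. The
reconstruction then consists of one linear transport equation and $K$ linear elliptic equations,
and it can be confined to a subregion next to the source.

\medskip
The ratio of absorption to diffusion is recovered with the same H\"older exponent at every
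depth, although the constant depends on the depth. With partial data, our exponent for the
individual coefficients does depend on the subregion. Without a triple we obtain uniqueness for
almost every choice of extinction vectors, and the exceptional set may depend on the medium. We
do not know whether one finite set of vectors in general position works for all media at once.

\end{document}
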